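\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Z}{{\mathbb Z}}
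\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Commutative realizations and rationality]
{Commutative realizations for multipliers of the Arveson space:
a commutator criterion, rationality and sharp degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Bolotnikov and Fang characterized the Schur-class multipliers $S$ of the
Arveson space over $\B^d$ having a commutative weakly coisometric realization by
two conditions on the de Branges-Rovnyak space of $S$. For $d=1$ these conditions
always hold. We show that for $d\ge2$ they are very restrictive. We first replace
them by a linear differential equation for $S$ and a norm inequality. We then prove
that if the equation holds and $\Ker S(a)$ has finite dimension $\nu$ at a single
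point $a$, then $S$ is rational, $SS^*$ is equal to a constant $\Gamma$ on the unit
sphere, the degree of $S$ is at most $\nu/(d-1)$, and $M_SM_S^*-\Gamma$ has finite
rank, bounded in terms of $\nu$ and $d$. Both bounds are sharp. For matrix
functions this leads to a necessary and sufficient test in finite-dimensional
terms. For inner multipliers it gives a sharp quantitative form of the known
solution of Arveson's finite defect problem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\B^d$ be the open unit ball of $\C^d$. The Arveson (or Drury-Arveson) space
$\cH(k_d)$ is the Hilbert space of functions on $\B^d$ with reproducing kernel
$$
k_d(\lam,\zeta)=\frac{1}{1-\langle\lam,\zeta\rangle}.
$$
In the usual multi-index notation, its version with values in a Hilbert space
$\cY$ is
$$
\cH_\cY(k_d)=\Big\{f(\lam)=\sum_{\bn\in\Z^d_+}f_\bn\lam^\bn\colon\
\|f\|^2=\sum_{\bn\in\Z^d_+}\frac{\bn!}{|\bn|!}\|f_\bn\|_\cY^2<\infty\Big\}.
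$$
We write $M_j$ for multiplication by $\lam_j$ on this space. An
$\cL(\cU,\cY)$-valued function $S$ on $\B^d$ is a \emph{multiplier},
$S\in\cM_d(\cU,\cY)$, if $M_S\colon f\mapsto Sf$ is bounded from $\cH_\cU(k_d)$ to
$\cH_\cY(k_d)$. It is in the \emph{Schur class} $\cS_d(\cU,\cY)$ if $\|M_S\|\le1$.
In that case the kernel
$$
K_S(\lam,\zeta)=\frac{I_\cY-S(\lam)S(\zeta)^*}{1-\langle\lam,\zeta\rangle}
$$
is positive and defines the \emph{de Branges-Rovnyak space} $\cH(K_S)$. By
\cite{AM,BTV}, the Schur class consists of the functions having a
\emph{realization}
\begin{equation}\label{real}
S(\lam)=D+C\Big(I_\cX-\sum_{j=1}^d\lam_jA_j\Big)^{-1}\sum_{j=1}^d\lam_jB_j
\end{equation}
whose connecting operator
$$
\bU=\begin{bmatrix}A_1&B_1\\ \vdots&\vdots\\ A_d&B_d\\ C&D\end{bmatrix}\colon
\begin{bmatrix}\cX\\ \cU\end{bmatrix}\to\begin{bmatrix}\cX^d\\ \cY\end{bmatrix}
$$
is a contraction.

\begin{definition}[\cite{BBFa,BBF}]
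For $\zeta\in\B^d$ and $y\in\cY$ put
$x_{\zeta,y}=(I-\sum_j\bar\zeta_jA_j^*)^{-1}C^*y$, and let ${\mathcal D}\subset\cX^d$
be the closed span of the vectors $(\bar\zeta_jx_{\zeta,y})_{j=1}^d$. A realization
\eqref{real} with $\|\bU\|\le1$ is \emph{weakly coisometric} if $\bU^*$ is isometric
on ${\mathcal D}\oplus\cY$, \emph{observable} if the $x_{\zeta,y}$ span a dense
subspace of $\cX$, and \emph{commutative} if $A_iA_j=A_jA_i$ for all $i,j$.
\end{definition}

Weakly coisometric realizations exist for all Schur-class functions \cite{BBFa}.
The main theorem of Ball, Bolotnikov and Fang in \cite{BBF} tells when one of them
is commutative.

\begin{theorem}\label{T:BBF} (See \cite[Theorem 3.5]{BBF}.)
For $S\in\cS_d(\cU,\cY)$, the existence of a commutative weakly coisometric
realization is equivalent to the following pair of conditions:
\begin{enumerate}
\item $M_j^*\cH(K_S)\subset\cH(K_S)$ for $j=1,\dots,d$;
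\item $\sum_{j=1}^d\|M_j^*f\|^2_{\cH(K_S)}+\|f(0)\|_\cY^2\le\|f\|^2_{\cH(K_S)}$ for
every $f\in\cH(K_S)$.
\end{enumerate}
\end{theorem}

The conditions hold for every $S$ if $d=1$. For general $d$ they hold if $S$ is
\emph{inner}, that is, if $M_S$ is a partial isometry \cite[Theorem 4.3]{BBF}. The
criterion reappears in the same form in \cite{BB}, while later model theories
\cite{MR,MS} work with solutions of the Gleason problem or with noncommutative
functions in place of the backward shift on $\cH_\cY(k_d)$. Theorem \ref{T:BBF}
does not say which functions pass the test, and to our knowledge this has not been
determined even for scalar $S$.

More is known in the inner case. Arveson \cite{Arv} asked whether, for $d\ge2$, a
nonzero shift-invariant subspace $\cM\subset\cH(k_d)$ has finite codimension whenever
$P_\cM-\sum_jM_jP_\cM M_j^*$ has finite rank; the hypothesis means that
$\cM=\Ran M_S$ for an inner row $S$ of finite length. The answer is affirmative, by
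Guo \cite{Guo} (see also the preprint of X.~Fang \cite{XF}). Wang, Zhang and Zhu
\cite{WZZ} have recently treated finite-dimensional $\cY$ and a large class of
complete Nevanlinna-Pick kernels. These are qualitative statements, and they
concern the case where $M_SM_S^*$ is a projection.

In the present paper $S$ need not be inner. We first show (Theorem \ref{T:crit})
that for $d\ge 2$ the conditions of Theorem \ref{T:BBF}, together with the
hypothesis $\|M_S\|\le1$, are equivalent to a linear differential equation for $S$
and one inequality. Our main result (Theorem \ref{T:main}) is a rigidity theorem for
this equation. It implies that if $d\ge2$, if $S$ has a commutative weakly
coisometric realization, and if $\nu=\dim\Ker S(a)$ is finite for one $a\in\B^d$,
then $S$ is rational and holomorphic past the sphere, $SS^*$ is a constant $\Gamma$
on the sphere, and
\begin{equation}\label{bounds}
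\deg S\le\frac{\nu}{d-1},\qquad \rank\,(M_SM_S^*-\Gamma)\le\kappa_d(\nu).
\end{equation}
Here $\kappa_d$ is an isoperimetric function of the lattice $\Z^d$; for instance
$\kappa_2(\nu)=\nu(\nu+1)/2$. The spaces $\cU$ and $\cY$ are arbitrary, and neither
bound can be improved for any $d$ or $\nu$. As a consequence, for matrix functions
Theorem \ref{T:BBF} can be replaced by a finite-dimensional test (Theorem
\ref{T:matrix}). A scalar function passes it only if it is constant, and the same is
true of a square matrix function whose determinant is not identically zero. We also
remove the stability hypothesis from the characterization of inner multipliers in
\cite{BBF}, for observable realizations with $\dim\cU<\infty$, and find the best
bound for the codimension in Arveson's problem.

When $S$ is a nonconstant row of length $n$, our theorem makes a multiple of $S$ a
rational proper map from $\B^d$ to $\B^n$. In contrast with Forstneri\v c's
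rationality theorem \cite{For}, nothing is assumed about boundary values. For general
rational proper maps, D'Angelo and Lebl \cite{DL} give a degree bound quadratic in
$n$, and D'Angelo's conjecture predicts $2n-3$ for $d=2$ and $(n-1)/(d-1)$ for
$d\ge3$ (see \cite{HSY} for recent progress). For the maps considered here
\eqref{bounds} gives $(n-1)/(d-1)$ for all $d\ge2$. We make no claim about other
proper maps.

The plan of the paper is the following. Section \ref{S:prelim} fixes notation and
states the results we quote. The new criterion is in Section \ref{S:crit}. Section
\ref{S:comm} describes the operators which commute with the shift up to finite rank,
and Section \ref{S:main} contains the main theorem. Section \ref{S:matrix} applies it
to matrix-valued and to inner multipliers, and ends with examples.

\section{Preliminaries}\label{S:prelim}

From now on $d\ge2$ and $\cH=\cH_\cY(k_d)$. We put $k_\zeta=k_d(\cdot,\zeta)$,
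$\partial_j=\partial/\partial\lam_j$ and $R=\sum_j\lam_j\partial_j$. The homogeneous
part of degree $p$ of a holomorphic function $f$ is denoted by $f_p$. Since
$Rf_p=pf_p$, the map $R+1$ is injective. The operator $J\colon\cY\to\cH$ is the
inclusion of the constants, and an operator on $\cY$ is identified with the constant
multiplier it induces on $\cH$. The identities
\begin{equation}\label{basic}
\sum_{j=1}^dM_jM_j^*+JJ^*=I_\cH,\qquad (R+1)M_j^*f=\partial_jf
\end{equation}
are checked on monomials. For $g\in\cH$ homogeneous of degree $p$ we have the
standard relations
\begin{equation}\label{hom}
\sum_{j=1}^d\|M_jg\|^2=\frac{p+d}{p+1}\|g\|^2,\qquad
\|g\|_\infty\le\|g\|\le\binom{p+d-1}{p}^{1/2}\|g\|_\infty,
\end{equation}
where $\|g\|_\infty$ is the supremum over $\B^d$. The vectors
$(1-|\zeta|^2)^{1/2}k_\zeta y$ tend weakly to zero as $|\zeta|\to1$. The commutant of
$\{M_1,\dots,M_d\}$ consists of the multiplication operators, and every matrix
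function holomorphic near the closed ball is a multiplier.

With $S\in\cM_d(\cU,\cY)$ we associate the operators
$$
X=M_SM_S^*\colon\cH\to\cH,\qquad \sigma\colon\cU\to\cH,\quad\sigma u=S(\cdot)u.
$$
They satisfy $Xk_\zeta y=k_\zeta S(\cdot)S(\zeta)^*y$ and
$\sigma^*k_\zeta y=S(\zeta)^*y$, whence
\begin{equation}\label{stein}
X-\sum_{j=1}^dM_jXM_j^*=\sigma\sigma^*,\qquad J^*X=S(0)\sigma^*.
\end{equation}
If $\|M_S\|\le1$, then $\cH(K_S)=\Ran(I-X)^{1/2}$ with the lifted norm
\cite[Theorem 4.1]{BBF}.

Douglas' lemma \cite{Dou} will be used in two forms. First, the conditions
$\Ran T_1\subset\Ran T_2$, \ $T_1T_1^*\le cT_2T_2^*$ for some $c$, and $T_1=T_2G$ for
some bounded $G$ are equivalent. Second, for $\Delta_1,\Delta_2\ge0$, an operator $T$
maps $\Ran\Delta_1^{1/2}$ contractively into $\Ran\Delta_2^{1/2}$ (with the lifted
norms) exactly when $T\Delta_1T^*\le\Delta_2$. We also need the following known
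results.

\begin{theorem}\label{T:known}
\begin{enumerate}
\item (Cima and Suffridge \cite{CS}.) A rational proper holomorphic map
$\B^d\to\B^n$ extends holomorphically to a neighborhood of the closed ball.
\item (Alexander \cite{Al}.) For $d\ge2$, a proper holomorphic map $\B^d\to\B^d$ is an
automorphism.
\item (Catlin and D'Angelo \cite{CD}; see also Quillen \cite{Q}.) A polynomial in
$\lam,\bar\lam$ which is strictly positive on $\partial\B^d$ agrees there with
$\|h(\lam)\|^2$ for a finite row $h$ of holomorphic polynomials.
\item (Macaulay \cite{Mac}.) Among all sets ${\mathcal A}$ of a given cardinality
consisting of monomials of degree $N$ in $x_0,\dots,x_d$, the size of
$\bigcup_jx_j{\mathcal A}$ is least when ${\mathcal A}$ consists of the
lexicographically largest monomials, where $x_0>\dots>x_d$.
\end{enumerate}
\end{theorem}

\section{A commutator criterion for commutative realizations}\label{S:crit}

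\begin{definition}
A multiplier $S\in\cM_d(\cU,\cY)$ is \emph{admissible} if there is a bounded operator
$B=\operatorname{col}(B_1,\dots,B_d)\colon\cU\to\cH^d$ such that
\begin{equation}\label{adm}
M_j^*X-XM_j^*=B_j\sigma^*\qquad(j=1,\dots,d).
\end{equation}
Exactly one solution then vanishes on $\Ker\sigma$; we call it the \emph{normalized}
solution.
\end{definition}

By Douglas' lemma, $S$ is admissible if and only if
\begin{equation}\label{range}
\Ran(XM_j-M_jX)\subset\Ran\sigma\qquad(j=1,\dots,d).
\end{equation}
Equation \eqref{adm} can also be written in terms of the function $S$ itself.

\begin{lemma}\label{L:pde}
Let $\beta_j(\lam)u=((R+1)B_ju)(\lam)$. Then \eqref{adm} holds if and only if
\begin{equation}\label{pde}
\big[\partial_jS(\lam)-\bar\zeta_j\,RS(\lam)
-(1-\langle\lam,\zeta\rangle)\beta_j(\lam)\big]\,S(\zeta)^*=0
\end{equation}
for all $\lam,\zeta\in\B^d$ and all $j$.
\end{lemma}

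\begin{proof}
Put $f=S(\cdot)S(\zeta)^*y$. Then
$(M_j^*X-XM_j^*)k_\zeta y=(M_j^*-\bar\zeta_j)(k_\zeta f)$. From \eqref{basic} and the
formulas $\partial_jk_\zeta=\bar\zeta_jk_\zeta^2$ and $(R+1)k_\zeta=k_\zeta^2$ we get
$$
(R+1)(M_j^*-\bar\zeta_j)(k_\zeta f)=k_\zeta\,(\partial_jf-\bar\zeta_jRf).
$$
On the other hand, $(R+1)B_j\sigma^*k_\zeta y=\beta_j(\cdot)S(\zeta)^*y$. The lemma
follows because $R+1$ is injective and the vectors $k_\zeta y$ span a dense subspace.
\end{proof}

Let
$$
\cZ=\Big\{h=(h_1,\dots,h_d)\in\cH^d\colon\ \sum_{j=1}^d\lam_jh_j(\lam)\equiv0\Big\}.
$$
This space does not depend on $S$. By \eqref{basic} the row $[M_1\ \cdots\ M_d]$ is a
partial isometry, so that $P_\cZ=I-[M_i^*M_j]_{i,j=1}^d$.

\begin{theorem}\label{T:crit}
A multiplier $S\in\cM_d(\cU,\cY)$ has a commutative weakly coisometric realization if
and only if \eqref{adm} has a solution $B$ such that
\begin{equation}\label{ineq}
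\sum_{j=1}^d\|M_S^*h_j\|^2+\|B^*h\|^2\le\|h\|^2\qquad\text{for all }h\in\cZ.
\end{equation}
In this case the normalized solution satisfies \eqref{ineq}.
\end{theorem}

\begin{proof}
The operator $W=[M_1\ \cdots\ M_d\ \ J]\colon\cH^d\oplus\cY\to\cH$ is a coisometry
with kernel $\cZ\oplus\{0\}$. Put $\Delta=I-X$ and
$$
\Lambda=(\Delta\oplus\dots\oplus\Delta\oplus I_\cY)-W^*\Delta W.
$$
We claim that the realization exists if and only if $\Lambda\ge0$. If $\Delta\ge0$,
this is Theorem \ref{T:BBF} combined with Douglas' lemma, since the two conditions
there say that $W^*$ maps $\cH(K_S)$ contractively into $\cH(K_S)^d\oplus\cY$. The
existence of the realization implies $\Delta\ge0$, so it remains to see that
$\Lambda\ge0$ does too. The diagonal entries of $\Lambda$ give
$\Delta\ge M_j^*\Delta M_j$, and therefore
$\Delta\ge(M_1M_2)^{*p}\Delta(M_1M_2)^p$ for all $p$. But
$$
2(M_1M_2)(M_1M_2)^*\le\sum_{i,j}M_iM_jM_j^*M_i^*\le I,
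$$
so $\|M_1M_2\|<1$. Letting $p\to\infty$ gives $\Delta\ge0$ and proves the claim.

From $WW^*=I$ and \eqref{stein} we obtain
\begin{equation}\label{LW}
\Lambda W^*=\begin{bmatrix}\operatorname{col}_j(M_j^*X-XM_j^*)\\ J^*X\end{bmatrix},
\qquad W\Lambda W^*=\sigma\sigma^*.
\end{equation}
If $\Lambda\ge0$, then $\|\Lambda W^*f\|^2\le\|\Lambda\|\,\|\sigma^*f\|^2$ for
$f\in\cH$, and so $S$ is admissible by Douglas' lemma.

Now let $B$ be any solution of \eqref{adm}. Every vector of $\cH^d\oplus\cY$ has the
form $g=W^*f+(h\oplus0)$ with $f\in\cH$ and $h\in\cZ$, and \eqref{LW} gives
\begin{align*}
\langle\Lambda g,g\rangle
&=\|\sigma^*f\|^2+2\operatorname{Re}\langle\sigma^*f,B^*h\rangle
+\sum_j\langle\Delta h_j,h_j\rangle\\
&=\|\sigma^*f+B^*h\|^2+\Big(\|h\|^2-\sum_j\|M_S^*h_j\|^2-\|B^*h\|^2\Big).
\end{align*}
Thus \eqref{ineq} implies $\Lambda\ge0$. If $B$ is normalized, then $B^*h$ lies in the
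closure of $\Ran\sigma^*$, the first term on the last line has infimum zero over $f$,
and $\Lambda\ge0$ implies \eqref{ineq}.
\end{proof}

\begin{corollary}\label{C:scale}
Let $S\in\cM_d(\cU,\cY)$.
\begin{enumerate}
\item $S$ is admissible if and only if $tS$ has a commutative weakly coisometric
realization for some $t>0$.
\item If $S$ has such a realization, then so has $GS$ for every contraction
$G\in\cL(\cY,\cY')$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $B_1,\dots,B_d$ solve \eqref{adm} for $S$, then $GB_1,\dots,GB_d$ solve it for
$GS$, for any constant $G$. For (1), take $t>0$ with
$t^2(\|M_S\|^2+\|B\|^2)\le1$. For (2), apply \eqref{ineq} to $(G^*h_j)_{j=1}^d$.
\end{proof}

\section{Finite-rank commutators with the shift}\label{S:comm}

The next theorem has a precedent in the work of Guo and Wang \cite{GW}, who reached
the same conclusion on the scalar Hardy spaces of the ball and the polydisk, for
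operators commuting modulo finite rank with all analytic Toeplitz operators. The link
between finite defect and finite-rank commutators $P_\cM M_j-M_jP_\cM$ is used in
\cite{XF}. Step 1 below is an instance of the exactness of the Koszul complex.

\begin{theorem}\label{T:comm}
Let $X$ be any bounded operator on $\cH$ such that $C_j=M_jX-XM_j$ has finite rank for
$j=1,\dots,d$. Then $X=M_\Phi+F$, where $\Phi\in\cM_d(\cY,\cY)$ and $F$ has finite
rank. If $X=X^*$, then $\Phi$ is a selfadjoint constant.
\end{theorem}

\begin{proof}
\emph{Step 1: a solution with denominators.} Let $\cQ$ be the set of fractions $f/q$,
where $f\in\cH$ and $q$ is a nonzero polynomial. It is a vector space over
$\C(\lam)$ containing $\cH$. Take a basis for the $\C(\lam)$-span of the
finite-dimensional space $\sum_j\Ran C_j$ and divide it by a suitable polynomial. This
yields $w_1,\dots,w_s\in\cQ$, independent over $\C(\lam)$, such that
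$$
C_jf=\sum_{\alpha=1}^sc_{j\alpha}(f)\,w_\alpha,\qquad c_{j\alpha}(f)\in\C[\lam].
$$
Each $c_{j\alpha}$ factors through $C_j$, and so is an element of $\cH'[\lam]$, the
space of polynomials whose coefficients are bounded linear functionals on $\cH$. Let
$T_j$ act on these coefficients by $\ell\mapsto\ell\circ M_j$. The expression
$M_iC_j-C_jM_i$ is symmetric in $i$ and $j$, and therefore
$$
(\lam_i-T_i)c_{j\alpha}=(\lam_j-T_j)c_{i\alpha}.
$$
Since the $T_j$ commute, the substitution
$\tau\colon\sum\lam^\bn\ell_\bn\mapsto\sum(\lam+T)^\bn\ell_\bn$ is a linear bijection
of $\cH'[\lam]$ satisfying $\tau(\lam_j-T_j)=\lam_j\tau$. Hence
$\lam_i\,\tau c_{j\alpha}=\lam_j\,\tau c_{i\alpha}$. The case $(i,j)=(2,1)$ shows that
$\tau c_{1\alpha}=\lam_1\,\tau c_\alpha$ for some $c_\alpha\in\cH'[\lam]$. It follows
that $\tau c_{j\alpha}=\lam_j\,\tau c_\alpha$, that is,
$c_{j\alpha}=(\lam_j-T_j)c_\alpha$, for every $j$. Define $F\colon\cH\to\cQ$ by
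$Ff=\sum_\alpha c_\alpha(f)w_\alpha$. Then $F$ is a finite sum of maps
$f\mapsto\ell(f)w$ with $\ell$ bounded and $w\in\cQ$, and
\begin{equation}\label{cob}
\lam_jFf-FM_jf=C_jf\qquad(f\in\cH).
\end{equation}

\emph{Step 2: $F$ maps into $\cH$.} Let $\pi\colon\cQ\to\cQ/\cH$ be the quotient map
of $\C[\lam]$-modules. By \eqref{cob}, $\pi F$ is a module map. Its range $\cR$ is
finite-dimensional, and $\pi F\colon\cH\to\cR$ is continuous. Suppose that
$\cR\ne\{0\}$. The commuting operators $\lam_j$ on $\cR$ have a joint eigenvector, so
there are $a\in\C^d$ and $g\in\cQ\setminus\cH$ with
$$
h_j:=(\lam_j-a_j)g\in\cH\qquad(j=1,\dots,d).
$$
The joint root subspace at $a$ is a nonzero direct summand of $\cR$ on which the
$\lam_j-a_j$ are nilpotent. Thus some nonzero functional on $\cR$ annihilates
$\sum_j(\lam_j-a_j)\cR$. Composing it with $\pi F$ we find a nonzero $v\in\cH$ with
$M_j^*v=\bar a_jv$ for all $j$. Then $v=\sum_p\langle\lam,a\rangle^pv(0)$ and
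$\|v\|^2=\|v(0)\|^2\sum_p|a|^{2p}$, so that $|a|<1$.

The quotients $h_j/(\lam_j-a_j)$ define $g$ as a holomorphic function on
$\B^d\setminus\{a\}$, and hence on $\B^d$ by Hartogs' theorem. Comparing homogeneous
parts gives $\lam_jg_p=(h_j)_{p+1}+a_jg_{p+1}$. The numbers
$\eta_p=(\sum_j\|(h_j)_p\|^2)^{1/2}$ are square summable, and by \eqref{hom}
$$
\|g_p\|\le\Big(\sum_j\|\lam_jg_p\|^2\Big)^{1/2}\le\eta_{p+1}+|a|\,\|g_{p+1}\|.
$$
The Cauchy estimates and \eqref{hom} give $\limsup\|g_p\|^{1/p}\le1$. We may therefore
iterate, and obtain $\|g_p\|\le\sum_{i\ge0}|a|^i\eta_{p+1+i}$. The right side is square
summable in $p$. So $g\in\cH$, a contradiction.

\emph{Step 3.} Now $F$ is a bounded finite-rank operator on $\cH$, and $X-F$ commutes
with each $M_j$ by \eqref{cob}. Hence $X-F=M_\Phi$. If $X=X^*$, then
$M_\Phi-M_\Phi^*$ has finite rank. Testing on normalized kernels shows that for each
$y\in\cY$ the pluriharmonic function
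$\operatorname{Im}\langle\Phi(\zeta)y,y\rangle$ tends to zero as $|\zeta|\to1$. It
therefore vanishes, and $\langle\Phi(\zeta)y,y\rangle$ is a real constant.
\end{proof}

\section{Rationality and degree bounds}\label{S:main}

We first define the quantities in \eqref{bounds}. For a holomorphic operator-valued
function $S=\sum_pS_p$ on $\B^d$ let
$$
\deg S=\sup_{|\zeta|=1}\ \rank\big[S_{p+q+1}(\zeta)\big]_{p,q\ge0},
$$
the rank of an infinite matrix being the supremum of the ranks of its finite sections.
By homogeneity the supremum may be taken over all $\zeta\in\C^d$. By Kronecker's
theorem, $\deg S$ is the largest McMillan degree of the slices $t\mapsto S(t\zeta)$.
For a rational row $P/q$ in lowest terms it equals $\max(\deg P,\deg q)$, because a
generic line through the origin avoids the common zeros of $P$ and $q$. Clearly
$\deg S=0$ only for constants. When $\cU$ or $\cY$ is infinite-dimensional, we call $S$
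\emph{rational} if $S-S(0)=P_{\cY_0}(S-S(0))P_{\cU_0}$ for some finite-dimensional
subspaces $\cU_0$, $\cY_0$, and the resulting matrix function has rational entries.

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. For a finite set $E\subset\Z^d$
put $\partial E=\bigcup_j(E+e_j)\setminus E$, and for $\nu=0,1,2,\dots$ let
$$
\kappa_d(\nu)=\sup\{|E|\colon\ E\subset\Z^d\text{ finite},\ |\partial E|\le\nu+1\}.
$$
A set $E\subset\Z_+^d$ is \emph{lower inclusive} if it contains $\bn-e_j$ whenever
$\bn\in E$ and $n_j\ge1$.

\begin{lemma}\label{L:kappa}
The number $\kappa_d(\nu)$ is finite and is attained by a lower inclusive set.
Moreover,
$$
\kappa_d\left(\tbinom{m+d-1}{d-1}-1\right)=\tbinom{m+d-1}{d}\qquad(m\ge0).
$$
In particular $\kappa_2(\nu)=\nu(\nu+1)/2$.
\end{lemma}

\begin{proof}
Translate a nonempty $E$ into $\Z^d_+$ and identify $\bn\in E$ with the monomial
$x_0^{N-|\bn|}x_1^{n_1}\cdots x_d^{n_d}$, where $N$ is large. Multiplication by
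$x_0,\dots,x_d$ then produces $E\cup\partial E$. By Theorem \ref{T:known} (4), we can
keep $|E|$ fixed and not increase $|\partial E|$ by passing to a set
$$
E^*=\{\bn\in\Z^d_+\colon|\bn|<l\}\cup E',\qquad
\emptyset\ne E'\subset\{\bn\in\Z^d_+\colon|\bn|=l\},
$$
which is lower inclusive. Choose $\bn\in E'$ with $n_1$ least. Then $\partial E^*$
contains the points of degree $l$ outside $E'$, the set $E'+e_1$, and the $d-1$ further
points $\bn+e_2,\dots,\bn+e_d$. Thus $|\partial E^*|\ge\binom{l+d-1}{d-1}+d-1$. If
$|E|>\binom{m+d-1}{d}$, then $l\ge m$ and hence $|\partial E|>\binom{m+d-1}{d-1}$. This
proves finiteness and the upper bound in the formula. The set $\{|\bn|<m\}$ gives
equality.
\end{proof}

We come to the main result. By Theorem \ref{T:crit} it applies to every function with a
commutative weakly coisometric realization.

\begin{theorem}\label{T:main}
Let $d\ge2$, let $S\in\cM_d(\cU,\cY)$ be admissible, and suppose that
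$\nu=\dim\Ker S(a)$ is finite for some $a\in\B^d$. Then:
\begin{enumerate}
\item $M_SM_S^*=\Gamma+F$, where $\Gamma\in\cL(\cY)$ and $\rank F\le\kappa_d(\nu)$.
\item $(d-1)\deg S\le\nu$.
\item $S$ is rational and holomorphic on a neighborhood of the closed ball, and
$S(\zeta)S(\zeta)^*=\Gamma$ whenever $|\zeta|=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be the normalized solution of \eqref{adm}.

\emph{Step 1: $B$ has finite rank.} Denote by $N_j(\lam,\zeta)$ the expression in
brackets in \eqref{pde}. For each $\lam$ the bounded operator $N_j(\lam,a)$ vanishes on
$\Ran S(a)^*$, and hence on $(\Ker S(a))^\perp$. So the functions $N_j(\cdot,a)u$,
$u\in\cU$, form a space of dimension at most $\nu$. Pick $i\ne j$ and differentiate
\eqref{pde} with respect to $\bar\zeta_i$ at $\zeta=a$:
$$
\lam_i\beta_j(\lam)S(a)^*=-N_j(\lam,a)\,(\partial_iS(a))^*.
$$
As $f\mapsto\lam_i(R+1)f$ is injective, $\rank B_jS(a)^*\le\nu$. Consequently $B_j$ has
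rank at most $\nu$ on $(\Ker S(a))^\perp$, and $\rank B_j\le2\nu$.

Since $XM_j-M_jX=\sigma B_j^*$, Theorem \ref{T:comm} gives $X=\Gamma+F$, with $\Gamma$
a selfadjoint constant and $F=F^*$ of finite rank. Put $V=\Ran F$ and write
$F=\sum_\alpha\epsilon_\alpha\langle\cdot,f^\alpha\rangle f^\alpha$, where
$\epsilon_\alpha=\pm1$ and the $f^\alpha$ form a basis of $V$. Applying $X$ to kernel
functions we get
\begin{equation}\label{kernel}
S(\lam)S(\mu)^*=\Gamma+(1-\langle\lam,\mu\rangle)
\sum_\alpha\epsilon_\alpha f^\alpha(\lam)f^\alpha(\mu)^*.
\end{equation}

\emph{Step 2: two dimension estimates.} Let $V^+=V+\lam_1V+\dots+\lam_dV$, and for
$b\in\B^d$ let $V_b^+=\{f\in V^+\colon f(b)=0\}$. From $FM_j-M_jF=\sigma B_j^*$ we see
that $V^+\subset V+\Ran\sigma$. Hence the natural map $V_a^+\to\cH/\Ran\sigma$ has rank
at most $\dim V$. Its kernel is contained in $\sigma(\Ker S(a))$. Therefore
\begin{equation}\label{dim1}
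\dim V_a^+\le\dim V+\nu.
\end{equation}
The rank of evaluation at $b$ on $V^+$ is lower semicontinuous in $b$, so
$\dim V_b^+\le\dim V+\nu$ for $b$ near $a$. For such $b$ the map
$$
V^d\to V^+,\qquad(v_1,\dots,v_d)\mapsto\sum_j(\lam_j-b_j)v_j,
$$
whose range lies in $V_b^+$, has rank at most $\dim V+\nu$. Its minors are polynomials
in $b$, so the same bound holds for every $b$. At $b=0$ it reads
\begin{equation}\label{dim2}
\dim(\lam_1V+\dots+\lam_dV)\le\dim V+\nu.
\end{equation}

\emph{Step 3: proof of (1).} We may assume $V\ne\{0\}$. Order $\Z^d$ by the sum of the
coordinates, breaking ties lexicographically. This order is translation invariant and
well-orders $\Z_+^d$. Fix a well-ordered orthonormal basis $\{y_i\}$ of $\cY$, and order
the pairs $(\bn,i)$ first by $\bn$ and then by $i$. The \emph{leading pair} of a nonzero
holomorphic function is the least $(\bn,i)$ for which $(\lam-a)^\bn y_i$ occurs in its
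Taylor expansion at $a$. By Gaussian elimination, the number of leading pairs of the
elements of a finite-dimensional space equals its dimension.

Let $E_i$ be the set of all $\bn$ such that $(\bn,i)$ is a leading pair for $V$, and
relabel the nonempty ones as $E_1,\dots,E_s$. Multiplication by $\lam_j-a_j$ changes a
leading pair $(\bn,i)$ into $(\bn+e_j,i)$. Thus
$$
\dim V^+\ge\dim V+\sum_{i=1}^s|\partial E_i|.
$$
The spaces $V^+$ and $V$ have the same set of values at $a$. Its dimension is the number
of $i$ with $0\in E_i$, which is at most $s$. So $\dim V^+\le\dim V+\nu+s$ by
\eqref{dim1}, and
\begin{equation}\label{iso}
\sum_{i=1}^s(|\partial E_i|-1)\le\nu.
\end{equation}
Translate $E_2,\dots,E_s$ in turn so that $\min E_{i+1}=\max E_i+e_1$. The sets are now
disjoint, and their union $E$ has $\dim V$ elements. We have
$\partial E\subset\bigcup_i(\partial E_i\setminus E)$, and for $i<s$ the point
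$\min E_{i+1}$ lies in $\partial E_i\cap E$. By \eqref{iso}, $|\partial E|\le\nu+1$.
Hence $\rank F=|E|\le\kappa_d(\nu)$.

\emph{Step 4: proof of (2).} Fix a unit vector $\zeta$. We use the classical device of
counting along a flag. Choose linear coordinates $x_1,\dots,x_d$ on $\C^d$ such that the
subspaces $L_i=\{x_{i+1}=\dots=x_d=0\}$ satisfy $L_1=\C\zeta$. Let $V_i$ and $G_i$ be
the spaces of restrictions to $L_i\cap\B^d$ of the functions in $V$ and in
$\sum_j\lam_jV=\sum_jx_jV$, respectively. Restriction maps $G_i$ onto $G_{i-1}$, and its
kernel contains $x_iV_i$. Therefore
$$
\dim G_d\ge\sum_{i=1}^d\dim V_i\ge\dim V+(d-1)\dim V_1,
$$
and \eqref{dim2} yields $(d-1)\dim V_1\le\nu$.

It remains to bound the rank of the Hankel matrix $[S_{p+q+1}(\zeta)]$ by $\dim V_1$.
Put $F_{pq}=\sum_\alpha\epsilon_\alpha f^\alpha_p(\zeta)f^\alpha_q(\zeta)^*$. Setting
$\lam=t\zeta$ and $\mu=t'\zeta$ in \eqref{kernel} and comparing coefficients gives
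$$
S_{p+1}(\zeta)S_{q+1}(\zeta)^*=F_{p+1,q+1}-F_{pq}\qquad(p,q\ge0).
$$
By \eqref{hom}, $f_p^\alpha(\zeta)\to0$ as $p\to\infty$. Summing along diagonals we
obtain $\sum_{i\ge1}S_{p+i}(\zeta)S_{q+i}(\zeta)^*=-F_{pq}$. Thus for every finitely
supported sequence $(\xi_q)$ in $\cY$,
$$
\sum_{i\ge1}\Big\|\sum_qS_{q+i}(\zeta)^*\xi_q\Big\|^2
=-\sum_\alpha\epsilon_\alpha\Big|\sum_q\langle\xi_q,f_q^\alpha(\zeta)\rangle\Big|^2.
$$
The functionals on the right span a space of dimension $\dim V_1$. So the adjoint of the
Hankel matrix vanishes on a subspace of codimension $\dim V_1$, as required.

\emph{Step 5: proof of (3).} By \eqref{adm}, \eqref{basic} and \eqref{stein},
$$
\sum_jM_jB_j\sigma^*=(I-JJ^*)X-\sum_jM_jXM_j^*=(\sigma-JS(0))\sigma^*.
$$
Both $\sum_jM_jB_j$ and $\sigma-JS(0)$ vanish on $\Ker\sigma$, so they are equal. By
Step 1, $S(\lam)u\equiv S(0)u$ for all $u$ orthogonal to some finite-dimensional
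subspace $\cU_0$.

Fix $u\in\cU_0$ and let $m=\deg S$, which is finite by (2). Consider the rows of
polynomials
$$
\big(\langle S_{p+i}(\lam)u,y\rangle\big)_{i=1}^{m+1}\qquad(p\ge0,\ y\in\cY).
$$
By the definition of $m$, any $m+1$ of them have identically zero determinant. So they
span a proper subspace of $\C(\lam)^{m+1}$, and there are polynomials
$c_1,\dots,c_{m+1}$, not all zero, with $\sum_ic_i(\lam)S_{p+i}(\lam)u=0$ for all
$p\ge0$. Put $Q(t,\lam)=\sum_ic_i(\lam)t^{m+1-i}$. In the product
$Q(t,\lam)S(t\lam)u$ the coefficient of $t^{m+1+p}$ vanishes for each $p\ge0$, so this
product is a $\cY$-valued polynomial in $(t,\lam)$. Choosing $t\in(0,1)$ with
$Q(t,\cdot)\not\equiv0$, we see that $S(\cdot)u$ is the quotient of a $\cY$-valued
polynomial by a scalar one. In particular its values lie in a finite-dimensional space.
Letting $u$ run through a basis of $\cU_0$ shows that $S$ is rational.

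Finally, let $y\in\cY$. The function $\varphi(\lam)=y^*S(\lam)$ is rational and has its
values in a finite-dimensional space. Since $F$ is compact,
$$
\|\varphi(\lam)\|^2=(1-|\lam|^2)\langle Xk_\lam y,k_\lam y\rangle
\longrightarrow\langle\Gamma y,y\rangle\qquad(|\lam|\to1).
$$
By the maximum principle, $\varphi$ is either constant or a multiple of a proper map of
$\B^d$ into a ball. By Theorem \ref{T:known} (1) it is holomorphic near the closed ball.
Taking for $y$ the elements of a basis of $\cY_0$, we get the same for $S$. The limit
above then gives $SS^*=\Gamma$ on the sphere.
\end{proof}

\begin{remark}
Restricting $S$ to $\cU\ominus\Ker\sigma$ affects neither $X$ nor admissibility. Once
this is done, the hypothesis on $\Ker S(a)$ is also necessary for rationality: if $S$ is
rational, then $\sigma$ embeds each $\Ker S(a)$ in the finite-dimensional space
$\{(S(\cdot)-S(a))u\colon u\in\cU\}$. Thus an admissible $S$ with $\Ker\sigma=\{0\}$ is
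either rational, with finite-dimensional kernel at every point, or not rational, with
infinite-dimensional kernel at every point. The second case occurs. The functions in
$\cH(k_d)$ vanishing on the hyperplanes $\lam_1=a_i$, where $\{a_i\}$ is an infinite
Blaschke sequence, form a nonzero invariant subspace with no nonzero rational elements,
and this subspace is the range of an inner multiplier \cite{MT}.
\end{remark}

\section{Realization for matrix-valued and inner multipliers}\label{S:matrix}

Let $\cP_m$ denote the space of polynomials of degree at most $m$. Suppose that $S$ is a
rational matrix function, holomorphic near the closed ball, with $SS^*=\Gamma$ on the
sphere. Write $S=P/q$, where the scalar polynomial $q$ has no zeros in the closed ball
and $P,q$ have degree at most $m$. The polynomial
$P(\lam)P(\zeta)^*-q(\lam)\overline{q(\zeta)}\,\Gamma$ in $(\lam,\bar\zeta)$ vanishes
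for $\lam=\zeta\in\partial\B^d$, and is therefore divisible by
$1-\langle\lam,\zeta\rangle$. Applying $F=M_SM_S^*-\Gamma$ to kernel functions, we
conclude that
\begin{equation}\label{ranF}
\Ran F\subset q^{-1}\cP_{m-1}\otimes\cY.
\end{equation}
So $F$ has finite rank and is found by one division of polynomials. This gives meaning
to conditions (2) and (3) in the following test.

\begin{theorem}\label{T:matrix}
Let $d\ge2$ and let $\cU$ and $\cY$ be finite-dimensional. A function
$S\colon\B^d\to\cL(\cU,\cY)$ has a commutative weakly coisometric realization if and
only if the following hold:
\begin{enumerate}
\item $S$ is rational and holomorphic near the closed ball, and $SS^*$ is equal on the
sphere to a constant $\Gamma\le I_\cY$.
\item For $F=M_SM_S^*-\Gamma$ and each $j$, the range of $FM_j-M_jF$ lies in the linear
span of the columns of $S$.
\item With $B$ determined by $\sigma B_j^*=FM_j-M_jF$ and $B|_{\Ker\sigma}=0$, the
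Hermitian form
$$
\sum_{j=1}^d\langle(I-\Gamma-F)h_j,h_j\rangle-\|B^*h\|^2
$$
is nonnegative on the finite-dimensional space
$$
\cZ_0=\operatorname{span}\{\Gamma^iP_\cZ g\colon\
0\le i<\dim\cY,\ g\in(\Ran F)^d+\Ran B\}.
$$
\end{enumerate}
Conditions (1) and (2), without the requirement $\Gamma\le I_\cY$, characterize the
functions $S$ for which $tS$ has such a realization for some $t>0$.
\end{theorem}

\begin{proof}
Condition (1) is necessary by Theorems \ref{T:crit} and \ref{T:main}. Assume (1). Then
$S$ is a multiplier, (2) is the condition \eqref{range} for admissibility, and $B$ is
the normalized solution of \eqref{adm}. Inequality \eqref{ineq} says that the form in
(3) is nonnegative on all of $\cZ$. The selfadjoint operator $\Gamma$ commutes with
$P_\cZ$ and leaves $\cZ_0$ invariant, so it also leaves $\cZ\ominus\cZ_0$ invariant. A
vector $h\in\cZ\ominus\cZ_0$ is orthogonal to $(\Ran F)^d$ and to $\Ran B$, so that
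$Fh_j=0$ and $B^*h=0$. Hence the form splits along
$\cZ=\cZ_0\oplus(\cZ\ominus\cZ_0)$, and on the second summand it is the form of
$I-\Gamma\ge0$. Thus (3) is equivalent to \eqref{ineq}, and Theorem \ref{T:crit}
applies. The last assertion follows in the same way from Corollary \ref{C:scale} (1).
\end{proof}

For small input spaces the answer is completely explicit.

\begin{corollary}\label{C:small}
Let $n=\dim\cU<\infty$, let $S$ have a commutative weakly coisometric realization, and
let $r=\max_\lam\rank S(\lam)$. Then
$$
n\ge r+(d-1)\deg S.
$$
In particular, $S$ is constant if $n<d$, or if $S(\lam)$ is injective at some point. For
$\cU=\C^d$, the nonconstant functions having such a realization are exactly the products
$y\,b(\lam)$, where $y\in\cY$, $0<\|y\|\le1$, and $b$ is an automorphism of $\B^d$
written as a row.
\end{corollary}

\begin{proof}
The inequality is Theorem \ref{T:main} (2) with $\nu=n-r$. If $n=d$ and $S$ is not
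constant, it forces $r=1$. Hence $\Gamma=yy^*$ with $\|y\|\le1$. For $y'\perp y$ the
function $y'^*S$ vanishes on the sphere, and so identically. Thus $y\ne0$ and $S=yb$,
where $b$ is nonconstant and maps the sphere into itself. By Theorem \ref{T:known} (2),
$b$ is an automorphism. Conversely, an automorphism is a Blaschke factor times a unitary
matrix, and so has a unitary realization with one-dimensional state space
\cite[Section 4.1]{BBF}. Now use Corollary \ref{C:scale} (2).
\end{proof}

On the other hand, when the input space is allowed to grow, Theorem \ref{T:main} says all
that can be said about an individual entry, up to a constant factor. The construction
below uses the completion of rational functions to sphere maps due to Catlin and
D'Angelo \cite{CD}.

\begin{proposition}\label{P:entries}
A scalar function $f$ on $\B^d$ is a constant multiple of an entry of a matrix function
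with a commutative weakly coisometric realization if and only if $f$ is rational and
holomorphic near the closed ball.
\end{proposition}

\begin{proof}
Necessity is contained in Theorem \ref{T:matrix}. Let $f=p/q$ with $q$ free of zeros in
the closed ball. By Theorem \ref{T:known} (3), for small $\varepsilon>0$ there is a
polynomial row $h$ with $|q|^2-\varepsilon^2|p|^2-\varepsilon^2=\|h\|^2$ on the sphere.
Let $m\ge1$ bound the degrees of $p$, $q$ and $h$, and let $g$ be the row with entries
$\big(\frac{|\bn|!}{(m+1)\,\bn!}\big)^{1/2}\lam^\bn$, $|\bn|\le m$. Then $\|g\|=1$ on the
sphere, so
$$
S=q^{-1}\begin{bmatrix}\varepsilon p&h&\varepsilon g\end{bmatrix}
$$
satisfies $SS^*=1$ there. We have $\Ran\sigma=q^{-1}\cP_m$, and by \eqref{ranF} this
space contains $\Ran(FM_j-M_jF)$. Hence $S$ is admissible, and Corollary \ref{C:scale}
(1) finishes the proof.
\end{proof}

We next describe the state space. Recall that a commutative tuple $(A_1,\dots,A_d)$ is
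\emph{strongly stable} if $\sum_{|\bn|=p}\frac{p!}{\bn!}\|A^\bn x\|^2\to0$ for every $x$.
By \cite[Theorem 4.3]{BBF}, the inner multipliers are the functions with a commutative
weakly coisometric realization in which the state operators are strongly stable and
satisfy
\begin{equation}\label{isom}
A_1^*A_1+\dots+A_d^*A_d+C^*C=I_\cX.
\end{equation}

\begin{corollary}\label{C:stable}
Let $\dim\cU<\infty$ and let $S$ have a commutative weakly coisometric realization. Put
$\cY_1=\Ker(I-\Gamma)$. Then
$$
\cH(K_S)=\cH_{\cY\ominus\cY_1}(k_d)\oplus\cN
$$
with a norm equivalent to that of $\cH$, where $\cN\subset\cH_{\cY_1}(k_d)$ is
backward-shift invariant and $\dim\cN\le\rank F$. Every observable commutative weakly
coisometric realization of $S$ is strongly stable, and it satisfies \eqref{isom} if and
only if $S$ is inner.
\end{corollary}

\begin{proof}
Here $\Gamma$ has finite rank on $\cY$, so $I-\Gamma$ has closed range in $\cH$. The same
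is then true of $\Delta=I-\Gamma-F$. Hence $\cH(K_S)=(\Ker\Delta)^\perp$ with an
equivalent norm, and $\Ker\Delta$ is shift invariant by Theorem \ref{T:BBF}. The space
$(I-\Gamma)\Ker\Delta=F\Ker\Delta$ is shift invariant and finite-dimensional, so it is
zero. Thus $\Ker\Delta=\cH_{\cY_1}(k_d)\cap\Ker F$, which gives the decomposition.

By \cite[Theorem 3.6]{BBF}, an observable commutative weakly coisometric realization is
unitarily equivalent to one with $A_j=M_j^*|_{\cH(K_S)}$ and $Cf=f(0)$. The backward
shift is strongly stable on $\cH$, and therefore on $\cH(K_S)$ by the equivalence of
norms. If \eqref{isom} holds, then $S$ is inner by the theorem just quoted. If $S$ is
inner, the two norms coincide and \eqref{isom} follows from \eqref{basic}.
\end{proof}

In the next statement, the finiteness of the codimension for $\dim\cY<\infty$ is the
result of \cite{Guo,XF,WZZ}. What is added is the sharp bound, and the weaker hypothesis
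when $\cY$ is infinite-dimensional.

\begin{corollary}\label{C:inner}
Let $S\in\cS_d(\cU,\cY)$ be inner, let $\cM=\Ran M_S$, and suppose that
$\nu=\dim\Ker S(a)<\infty$ for some $a\in\B^d$. Then there is a closed subspace
$\cY_1\subset\cY$ such that $\cM\subset\cH_{\cY_1}(k_d)$ with codimension at most
$\kappa_d(\nu)$.

In particular, if $\cM$ is a closed shift-invariant subspace for which
$P_\cM-\sum_jM_jP_\cM M_j^*$ has finite rank $n$, then this holds with $\nu=n-r$, where
$r=\dim\cY_1$. For $d=2$ the codimension is at most $\binom{n-r+1}{2}$.
\end{corollary}

\begin{proof}
An inner multiplier is admissible by \cite[Theorem 4.3]{BBF} and Theorem \ref{T:crit}. So
$P_\cM=\Gamma+F$ as in Theorem \ref{T:main}. The constant multiplier $\Gamma^2-\Gamma$
has finite rank on $\cH$ and is therefore zero. Let $\cY_1=\Ran\Gamma$. As in the
preceding proof, $(I-\Gamma)\cM=F\cM=\{0\}$. Hence $-F$ is the orthogonal projection onto
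$\cH_{\cY_1}(k_d)\ominus\cM$, and the first assertion follows.

For the second, write $\cM=\Ran M_S$ with $S$ inner \cite{MT} and $\Ker\sigma=\{0\}$. By
\eqref{stein}, $\dim\cU=n$. The rank of $S$ equals $r$ on the sphere, so
$\dim\Ker S(a)\le n-r$ for $a$ close to the sphere.
\end{proof}

\subsection{Examples}
We finish by showing that the bounds are attained and that none of the three conditions
in Theorem \ref{T:matrix} is superfluous.

\begin{example}\label{E:sharp}
Let $E\subset\Z_+^d$ be finite, nonempty and lower inclusive, and let $S_E$ be the row
with entries
$$
\Big(\sum_{j\colon\bn-e_j\in E}\frac{(|\bn|-1)!}{(\bn-e_j)!}\Big)^{1/2}\lam^\bn,
\qquad\bn\in\partial E.
$$
The recursion for multinomial coefficients gives
$K_{S_E}(\lam,\zeta)=\sum_{\bn\in E}\frac{|\bn|!}{\bn!}\lam^\bn\bar\zeta^\bn$. So $I-X$ is
the orthogonal projection onto the span of $\{\lam^\bn\colon\bn\in E\}$. Thus $S_E$ is
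inner, $\Gamma=1$ and $\rank F=|E|$, while $\dim\Ker S_E(a)=|\partial E|-1$ for generic
$a$. Adding zero columns raises the last number to any larger value.

Let $\nu\ge d-1$. An extremal set from Lemma \ref{L:kappa} gives equality in Theorem
\ref{T:main} (1) and in Corollary \ref{C:inner}. The set $E=\{0,e_1,\dots,(m-1)e_1\}$ has
$|\partial E|=(d-1)m+1$, and $\lam_1^m$ is an entry of $S_E$. Hence the degree
$m=\lfloor\nu/(d-1)\rfloor$ is attained as well. For $\nu<d-1$ both bounds are zero and
are attained by constants.
\end{example}

\begin{example}\label{E:gamma}
Let $d=2$, $0<\gamma<3/4$ and
$$
S_\gamma(\lam)=\begin{bmatrix}\dfrac{\lam_2}{\sqrt2}&\lam_1^2&\dfrac{\lam_2^2}{\sqrt2}&
\sqrt{\tfrac32-2\gamma}\,\lam_1\lam_2&\sqrt{2\gamma}\,\lam_1^2\lam_2&
\sqrt{2\gamma}\,\lam_1\lam_2^2\end{bmatrix}.
$$
Multiplying out, one finds
$$
K_{S_\gamma}(\lam,\zeta)=1+\lam_1\bar\zeta_1+\tfrac12\lam_2\bar\zeta_2
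+2\gamma\,\lam_1\lam_2\bar\zeta_1\bar\zeta_2 .
$$
So $S_\gamma$ is in the Schur class with $\Gamma=1$, and $\cH(K_{S_\gamma})$ has the
orthogonal basis $1,\lam_1,\lam_2,\lam_1\lam_2$, with squared norms $1,1,2,1/(2\gamma)$.
The operator $-F$ multiplies these monomials by $1,1,\frac12,\gamma$ and annihilates all
others. It follows that conditions (1) and (2) of Theorem \ref{T:matrix} hold. The space
$\cH(K_{S_\gamma})$ is backward-shift invariant. Both sides of the inequality in Theorem
\ref{T:BBF} (2) are diagonal in the above basis. The inequality holds for $1$, $\lam_1$
and $\lam_2$, and for $\lam_1\lam_2$ it reads $\frac12+\frac14\le\frac1{2\gamma}$.
Therefore $S_\gamma$ has a commutative weakly coisometric realization precisely when
$\gamma\le2/3$.

Thus condition (3) of Theorem \ref{T:matrix} is needed. The example also shows that
backward-shift invariance, the only condition mentioned in the abstract of \cite{BBF}, is
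not sufficient by itself, even for polynomials with $\dim\cH(K_S)<\infty$.
\end{example}

\begin{example}
Faran's map \cite{Far},
$S(\lam)=\begin{bmatrix}\lam_1^3&\sqrt3\,\lam_1\lam_2&\lam_2^3\end{bmatrix}$, satisfies
$SS^*=1$ on $\partial\B^2$, and so meets condition (1) of Theorem \ref{T:matrix}. It has
$\deg S=3$ and $\nu=2$. By Theorem \ref{T:main} (2) it is not admissible, and no nonzero
multiple of it has a commutative weakly coisometric realization.
\end{example}

\end{document}
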